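\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{T_{\mathbf{n},\mathbf{w}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Tropical fixed points and cluster modular groups]{Tropical Fixed Points and the Cluster Modular Groups of Affine and Doubly Extended Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Greenberg and Kaufman's description of the cluster modular groups of affine and doubly extended cluster algebras. We find the stabilizer of one tropical point, and we control its orbit through the fixed points of the reddening element. The argument treats simply laced and weighted types together and needs no computer. It also proves their conjecture on $\T$ quivers with $\chi<0$ when all weights are at most three.
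\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The symmetries of the mutation pattern of a cluster algebra form its cluster modular group. Beyond finite type, the first examples come from affine and doubly extended Dynkin diagrams. In these examples it is not hard to write down symmetries. The difficulty is to show that there are no others.

Greenberg and Kaufman \cite{GK} organized these algebras using weighted quivers $\T$, which consist of a double arrow with several tails attached. The number
\[
\chi=2-\sum_i w_i\Bigl(1-\frac1{n_i}\Bigr)
\]
is positive in affine type and zero in doubly extended type. They introduced a group $\Gamma_\tau$ generated by a twist $\gamma$ of the double arrow and a twist $\tau_i$ of each tail, and, when $\chi=0$, a further element $\delta$. Our goal is a new proof of their main theorem.

\begin{theorem}\label{thm:main}
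Let $\Gamma$ be the cluster modular group of $\T$, where all $w_i\le 3$, and let $H=\operatorname{Aut}(\T)$.
\begin{enumerate}
\item If $\chi>0$, then $\Gamma=\Gamma_\tau\rtimes H$.
\item If $\chi=0$, then $\Gamma$ is generated by $\Gamma_\tau\rtimes H$ and $\delta$.
\end{enumerate}
The same conclusions hold for the Langlands dual quivers, the $BC$ types and $A_1^{(1,1)}$, with the generators given in Section~\ref{sec:other}. They therefore hold for every affine and doubly extended cluster algebra.
\end{theorem}

The proof of (1) uses only that $\chi\ne0$. It thus settles the conjecture of \cite{GK} on $\chi<0$ whenever every tail has a twist, that is, whenever all weights are at most $3$.

\begin{theorem}\label{thm:wild}
If $\chi<0$ and all $w_i\le 3$, then $\Gamma=\Gamma_\tau\rtimes H$.
\end{theorem}

The idea is to follow the tropical point $\ell$ which equals $1$ at the ends of the double arrow and $0$ elsewhere. We show that its stabilizer is $\Gamma_\tau\rtimes H$. The reddening element is central and fixes $\ell$, so it fixes every point in the orbit of $\ell$, and its fixed points are easy to find. When $\chi\neq0$ they form the ray through $\ell$. When $\chi=0$ they form a plane modulo $\pm1$, on which $\tau_1$ and $\delta$ act as the two steps of the Euclidean algorithm.

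The proof in \cite{GK} goes type by type. It uses triangulated surfaces for $A^{(1)}$, $D^{(1)}$ and $D_4^{(1,1)}$, the computation of \cite{ASS} for $E^{(1)}$, Fraser's Grassmannian results \cite{Fra} for $E_7^{(1,1)}$ and $E_8^{(1,1)}$, a search of the mutation class for $E_6^{(1,1)}$, and folding for the weighted types. An algorithmic treatment of rank four appears in \cite{ZZ}. For tails of weight one there is also a categorical picture. The automorphisms of the derived and cluster categories of a weighted projective line are known \cite{LM,BKL}, and \cite{FuG} studies how far the quiver determines the category. We use none of these results. Apart from the list of Dynkin diagrams, our only inputs are general facts about skew-symmetrizable cluster algebras, listed in Section~\ref{sec:prelim}.

Several ideas are borrowed. The generators and the formula for the reddening element are from \cite{GK}; we reprove the properties we need. Our Euclidean algorithm is modelled on the action on slopes in \cite{LM}. The polygon coordinates are a form of Penner's $\lambda$-lengths \cite{Pen}, and cutting ears goes back to Conway and Coxeter \cite{CC}. The function $\theta$ below is the growth coefficient of an infinite frieze \cite{BFPT}. In \cite{BFPTY} its invariance in affine type $E$ is deduced from Theorem~\ref{thm:main}, whereas we argue in the opposite direction.

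\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:T} contains the arguments common to all values of $\chi$. Sections~\ref{sec:affine} and~\ref{sec:double} treat the affine and doubly extended cases. The appendix carries out the mutations that define a twist.

\section{Preliminaries on Quivers and the Cluster Modular Group}\label{sec:prelim}

\subsection{The cluster modular group}
Consider a quiver with node set $V$, weights $w(j)$, and $e_{jk}$ arrows from $j$ to $k$, counted with sign. Its exchange matrix is $\epsilon_{jk}=e_{jk}\,w(k)/\gcd(w(j),w(k))$. Mutation at $k$ replaces the variable $z_k$ by
\[
z_k^{-1}\Bigl(\prod_j z_j^{[\epsilon_{kj}]_+}+\prod_j z_j^{[-\epsilon_{kj}]_+}\Bigr),\qquad [x]_+=\max(x,0).
\]
We write $\A$ for the cluster algebra, which has no frozen variables unless we say so. Let $P$ be a mutation path, read from left to right, and let $\sigma$ be an isomorphism from the initial quiver to the final one. The pair $(P,\sigma)$ defines an automorphism of $\A$, sending $z_k$ to the final variable at $\sigma(k)$. These automorphisms form the \emph{cluster modular group} $\Gamma$.

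We use the following standard results. Facts (F3) and (F4) combine \cite{FZ4,NZ,GHKK}; see also \cite{Nak}.
\begin{enumerate}
\item[(F1)] In each cluster, every cluster variable is a Laurent polynomial with nonnegative integer coefficients \cite{FZ1,GHKK}.
\item[(F2)] A cluster determines its seed \cite{GSV}.
\item[(F3)] Allow frozen nodes, and put $Y_k=\prod_j z_j^{\epsilon_{kj}}$ for mutable $k$. Every cluster variable is a Laurent monomial times a polynomial in the $Y_k$ with constant term $1$. The exponents of the monomial at the mutable nodes form the \emph{g-vector}. It does not depend on the frozen nodes, and it determines the variable.
\item[(F4)] The matrix of c-vectors at the end of a path $P$ is unimodular. It is the permutation matrix of $\sigma$ exactly when $(P,\sigma)$ is the identity of $\Gamma$.
\end{enumerate}

A \emph{positive point} is a choice of positive real values for the variables of one, and hence any, cluster. The next lemma is known \cite{GuS}.

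\begin{lemma}\label{lem:unit}
If the variables of two clusters all equal $1$ at the same positive point, then the clusters coincide.
\end{lemma}
\begin{proof}
By (F1), each cluster consists of Laurent monomials in the other. A monomial with a negative exponent at $k$ is no longer Laurent after mutation at $k$. So the two exponent matrices are nonnegative, integral and inverse to each other. Hence they are permutation matrices.
\end{proof}

\subsection{Reddening elements}
The following is due to Goncharov and Shen \cite{GS} for unweighted quivers. We include the argument since we allow weights.

\begin{lemma}\label{lem:central}
Let $r\in\Gamma$, and suppose that $r(z_k)$ has g-vector $-\e_k$ for every $k$. Then $r$ is central.
\end{lemma}
\begin{proof}
Let $z_k'$ be the mutation of $z_k$. The image of the initial seed under $r$ has c-vectors $-\e_j$ by tropical duality \cite{NZ}. The recursion in \cite[Section 6]{FZ4} then shows that $r(z'_k)$ has g-vector $\e_k-\sum_j[\epsilon_{kj}]_+\e_j$. Mutating the initial seed at $k$ changes g-vectors by
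\[
\mathbf g_k\mapsto-\mathbf g_k,\qquad \mathbf g_j\mapsto \mathbf g_j+[\epsilon_{kj}]_+\mathbf g_k-\epsilon_{kj}\min(\mathbf g_k,0)\quad(j\ne k)
\]
\cite{NZ,GHKK}. This sends the vector above to $-\e_k$, and fixes $-\e_j$ for $j\neq k$. So the hypothesis passes to adjacent seeds, and therefore holds in all seeds. It follows that $h^{-1}rh$ satisfies the hypothesis for every $h\in\Gamma$, and (F3) gives $h^{-1}rh=r$.
\end{proof}

\subsection{Tropical points}
A \emph{tropical point} \cite{FG} is a vector $\nu\in\R^V$. For a subtraction-free function $f$, define $\nu(f)$ by $f\asymp R^{\nu(f)}$ along any family of positive points with $z_k\asymp R^{\nu_k}$ as $R\to\infty$. Thus
\[
\nu(ff')=\nu(f)+\nu(f'),\qquad \nu(f+f')=\max(\nu(f),\nu(f')).
\]
The rule $(\nu g)(f)=\nu(gf)$ is a right action of $\Gamma$ by homeomorphisms. It commutes with positive scaling and preserves $\Z^V$, so it preserves primitive integer vectors.

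\section{Type $\T$ Cluster Algebras}\label{sec:T}

\subsection{$\T$ quivers and twists}
Fix integers $n_i\ge2$ and $w_i\in\{1,2,3\}$ for $1\le i\le m$. The quiver $T=\T$ has two nodes $N_1,N_\infty$ of weight $1$, with a double arrow from $N_\infty$ to $N_1$. Its $i$th tail has nodes $i_2,\dots,i_{n_i}$ of weight $w_i$, with arrows
\[
N_1\to i_2\to N_\infty,\qquad i_2\leftarrow i_3\to i_4\leftarrow\cdots.
\]
Its automorphism group $H$ permutes the tails of equal length and weight. Let $i_{\rm odd}$ and $i_{\rm even}$ denote mutation at all the $i_j$ with $j\ge3$ of the given parity.

\begin{definition}[\cite{GK}]
The group $\Gamma_\tau$ is generated by $\gamma=(N_\infty,(N_1\,N_\infty))$ and the twists
\[
\tau_i=\begin{cases}
(i_{\rm odd}\,i_{\rm even}\,i_2\,N_\infty N_1,\ i_2\mapsto N_1\mapsto N_\infty\mapsto i_2)&w_i=1,\\
(i_{\rm odd}\,i_{\rm even}\,i_2\,N_\infty N_1\,i_2\,N_1,\ \mathrm{id})&w_i=2,\\
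(i_{\rm odd}\,i_{\rm even}\,i_2\,N_\infty N_1\,i_2\,N_\infty\,i_2\,N_1,\ \mathrm{id})&w_i=3.
\end{cases}
\]
\end{definition}

\subsection{Polygon coordinates}
We now choose coordinates in which the twists are shifts of an index. When discussing a single tail we drop $i$ and write $n=n_i$.

A \emph{configuration} consists of numbers $\lambda>1$ and $t>0$ and, for each tail, a sequence $P_j=(u_j,v_j)\in\R_{>0}^2$, $j\in\Z$. We require that $u_j/v_j$ be strictly increasing and that $P_{j+n}=(\lambda u_j,\lambda^{-1}v_j)$. Put $\theta=\lambda+\lambda^{-1}$, $\kappa=\lambda-\lambda^{-1}$, and
\[
x_{jk}=\frac{u_kv_j-u_jv_k}{\kappa},\qquad
u=t\prod_i (u^i_0)^{w_i},\qquad v=t^{-1}\prod_i (v^i_0)^{w_i},\qquad
a_k=\frac{\lambda^ku+\lambda^{-k}v}{\kappa}.
\]
Note that $x_{j+n,k+n}=x_{jk}$. We call $k-j$ the length of $x_{jk}$. A \emph{side} has length $1$, an \emph{arc} has length between $2$ and $n$, and a \emph{loop} is an arc of length $n$. The $x_{jk}$ are determinants, so they satisfy the Ptolemy relations. Direct substitution gives
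\begin{gather}
x_{jl}P_k=x_{kl}P_j+x_{jk}P_l,\qquad x_{j,j+n}=u_jv_j,\qquad x_{j,j+n+1}=\theta x_{j,j+1}+x_{j+1,j+n}.\label{eq:poly}
\end{gather}
Writing $b=a_0$, $a=a_1$ and $c=uv=\prod_i(x^i_{0,n_i})^{w_i}$, we also have
\begin{equation}\label{eq:middle}
a_{k-1}a_{k+1}=a_k^2+c,\qquad a_{k-1}+a_{k+1}=\theta a_k,\qquad \theta=\frac{a^2+b^2+c}{ab}.
\end{equation}
For $0<j<n$, the first identity of \eqref{eq:poly} gives
\begin{equation}\label{eq:omega}
P_j=(\omega u_0,\bar\omega v_0),\qquad \omega=\frac{x_{jn}+x_{0j}\lambda}{x_{0n}},\qquad \bar\omega=\frac{x_{jn}+x_{0j}\lambda^{-1}}{x_{0n}},\qquad x_{j,j+n}=x_{0n}\,\omega\bar\omega.
\end{equation}

Place $b$ at $N_\infty$ and $a$ at $N_1$. On $i_2,i_3,\dots$ place the \emph{zigzag} triangulation
\[
x_{0n},\ x_{0,n-1},\ x_{1,n-1},\ x_{1,n-2},\ \dots
\]
of the polygon with vertices $0,\dots,n$. Add the $n$ sides as frozen nodes of weight $w_i$. Let each triangle $j<k<l$ contribute the cycle $x_{jk}\to x_{jl}\to x_{kl}\to x_{jk}$. This recovers the arrows of the tail. As usual, mutation at an arc other than the loop is a flip.

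Any positive values of these variables come from a configuration. Indeed, \eqref{eq:middle} determines $\lambda$. The numbers $u=a-b/\lambda$ and $v=\lambda b-a$ have product $c$ and positive sum, so they are positive. Choose each $P_0$ with $u_0v_0=x_{0n}$, solve for $t$, and fill in the other $P_j$ triangle by triangle using \eqref{eq:poly}. We may therefore regard the cluster variables as functions of a configuration. Setting all sides equal to $1$ recovers $\A$.

\begin{proposition}\label{prop:shift}
The path of $\gamma$ leads to the seed obtained by replacing $t$ by $\lambda t$. The path of $\tau_i$ leads to the seed obtained by replacing each $P^i_j$ by $P^i_{j+1}$. Both statements hold with the sides as frozen variables.
\end{proposition}

For $\gamma$ this is \eqref{eq:middle}. For $\tau_i$ it is checked in Appendix~\ref{app}. In particular, all arcs and all $a_k$ are cluster variables.

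\begin{corollary}
The group $\Gamma_\tau$ is abelian, with defining relations $\tau_i^{n_i}=\gamma^{w_i}$. Together with $H$ it generates a semidirect product $\Gamma_\tau\rtimes H$.
\end{corollary}
\begin{proof}
The shifts commute and satisfy these relations, and $H$ permutes the $\tau_i$. Suppose $\gamma^k\prod\tau_i^{j_i}\in H$ with $0\le j_i<n_i$. By \eqref{eq:omega}, the loop $x_{j,j+n}$ depends on $\theta$ for $0<j<n$, so it is not an initial tail variable. Hence all $j_i=0$. Then $a_k=a_0$, so $k=0$.
\end{proof}

\subsection{The reddening element and its fixed points}

\begin{proposition}\label{prop:r}
The element $r=\gamma^2\prod_i\tau_i\gamma^{-w_i}$ is central in $\Gamma$.
\end{proposition}
\begin{proof}
Keep the sides as frozen variables. We have $Y_{N_\infty}=a^2/c$ and $Y_{N_1}=c/b^2$. Each $Y_{i_j}$ contains a side that occurs in no $Y$ closer to the double arrow. So we can let all the $Y_k$ tend to $0$ together. Write $f\approx f'$ if $f/f'$ is asymptotic to a Laurent monomial in the sides. By (F3) and Lemma~\ref{lem:central}, it suffices to show that $r(z)\approx1/z$ for each initial variable $z$.

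The mutations $i_{\rm odd}\,i_{\rm even}$ shift the arcs at $i_3,i_4,\dots$ by one. Each takes place at a node $k$ with no arrow coming from a mutable node. It therefore replaces $z_k$ by $r(z_k)\approx 1/z_k$, and multiplies the $Y$ of each mutable neighbour by $1+Y_k\to1$.

Put $x=x_{0n}$, $p=x_{01}$ and $q=x_{1n}$. After these mutations the $Y$ at the loop is $qb/(pa)$, and it still tends to $0$. Since
\[
\lambda<\theta=\frac ba\,(1+Y_{N_1}+Y_{N_1}Y_{N_\infty}),
\]
we get $q\lambda/p\to0$. With $j=1$ in \eqref{eq:omega}, both $\omega/\lambda$ and $\lambda\bar\omega$ are therefore asymptotic to $p/x$. Hence $r(x)=x\omega\bar\omega\approx1/x$.

Finally, $r$ multiplies $u$ by $\lambda^2\prod(\omega_i/\lambda)^{w_i}$ and $v$ by $\lambda^{-2}\prod(\lambda\bar\omega_i)^{w_i}$. Thus $r(a_k)\approx a_{k+2}/c$. Now $a_2=(c/b)(1+Y_{N_\infty})\sim c/b$. So $a_2^2/c\to0$, and $a_3=(c+a_2^2)/a\sim c/a$. This gives $r(b)\approx 1/b$ and $r(a)\approx1/a$.
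\end{proof}

From now on all sides equal $1$.

\begin{lemma}\label{lem:fixed}
Let $\nu$ be a tropical point fixed by $r$, and put $\rho=\nu(\theta)$. Then $\rho\ge0$, every arc of length $k$ on tail $i$ has value $(k-1)\rho/n_i$, and
\begin{equation}\label{eq:markov}
\nu(a)+\nu(b)+\rho=\max\bigl(2\nu(a),\,2\nu(b),\,(2-\chi)\rho\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We have $\rho\ge0$ because $\theta>2$. Since $r$ shifts every polygon by one, $d_k=\nu(x_{j,j+k})$ does not depend on $j$. The Ptolemy relations and \eqref{eq:poly} give
\[
d_1=0,\qquad 2d_k=\max(0,d_{k-1}+d_{k+1})\quad(2\le k\le n),\qquad d_{n+1}=\max(\rho,d_{n-1}).
\]
All these $d_k$ are thus nonnegative, and so $d_k=(k-1)d_2$. The last equation then forces $\rho=nd_2$. Therefore $\nu(c)=(2-\chi)\rho$, and \eqref{eq:markov} follows from $ab\,\theta=a^2+b^2+c$.
\end{proof}

\subsection{The stabilizer of $\ell$}
Let $\ell$ be the tropical point equal to $1$ at $N_1,N_\infty$ and $0$ on the tails. It measures total degree in $a$ and $b$. It is realized by letting $t\to\infty$ in a fixed configuration, so $\Gamma_\tau\rtimes H$ fixes it. By Proposition~\ref{prop:r},
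\begin{equation}\label{eq:orbit}
\text{every point of the orbit $\ell\,\Gamma$ is a primitive integer point fixed by $r$.}
\end{equation}

Observe also that $\theta\in\A$. If there is a tail, then $\theta=x_{0n}x_{n-1,n+1}-x_{0,n-1}-x_{1n}$. If there is none, then $\theta=a_0a_3-a_1a_2$.

\begin{lemma}\label{lem:theta}
If $\ell g=\ell$, then $g\theta\ge\theta$ at every positive point.
\end{lemma}
\begin{proof}
The element $g\theta$ is Laurent in every cluster and has degree $\ell(\theta)=0$ in $a,b$. Fix $\lambda>1$ and positive values of the tail variables, and let $(u,v)$ vary on the complex hyperbola $uv=c$. At each point at most one $a_k$ vanishes. As $g\theta$ is Laurent in each pair $(a_k,a_{k+1})$, it is regular on the hyperbola. It is bounded at the two ends, where $a/b\to\lambda^{\pm1}$. So it is constant, and equal to its top degree part evaluated at $a/b=\lambda$.

Now $ga$ and $gb$ have degree $1$ and $gc$ has degree $0$. By \eqref{eq:middle}, the top degree part of $g\theta$ is $\mu+\mu^{-1}$, where $\mu$ is the ratio of the top degree parts of $ga$ and $gb$. Hence $\mu$ and $\mu^{-1}$ are integral over the ring of integer Laurent polynomials in $a/b$ and the tail variables. This ring is integrally closed, so $\mu$ is a unit in it. As $\mu$ is positive, $\mu=M(a/b)^k$ for a Laurent monomial $M$ in the tail variables. We conclude that
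\[
g\theta=M\lambda^k+M^{-1}\lambda^{-k}.
\]
But $g\theta>2$ at all positive points, while $\lambda>1$ and the tail variables can be chosen freely. This forces $M=1$ and $k\ne0$.
\end{proof}

\begin{theorem}\label{thm:stab}
The stabilizer of $\ell$ in $\Gamma$ is $\Gamma_\tau\rtimes H$.
\end{theorem}
\begin{proof}
Suppose $\ell g=\ell$. Work at the positive point where all the $g(z_k)$ equal $1$. By (F1), every cluster variable is a positive integer there, and $\theta$ is an integer. Since $2<\theta\le g\theta=3$, we have $\theta=3$.

We claim that each polygon has an ear, meaning that some $f_j=x_{j-1,j+1}$ equals $1$. Suppose all $f_j\ge2$. Since $P_{j-1}+P_{j+1}=f_jP_j$, the value $x_{jk}$ grows convexly, in steps of at least $1$, as $j$ and $k$ move apart. If all $f_j=2$, then $x_{jk}=k-j$ and $\theta=2$. Otherwise we may renumber so that $f_1\ge3$, and then
\[
\theta=(x_{0,n+1}-x_{0n})+(f_1-2)x_{1n}+(x_{1n}-x_{2n})\ge (f_1-1)+1+1\ge4.
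\]
Both cases are impossible, which proves the claim.

Deleting the ear $P_j$ and its translates leaves a polygon of period $n-1$ with the same $\lambda$. Its sides equal $1$ and its arcs are among the old ones. Repeat until the period is $1$. This produces a triangulation $\Delta_i$ of some polygon $j,\dots,j+n$ in which every arc, including the loop, equals $1$.

Shift each tail so that $j=0$. Then $c=1$, and \eqref{eq:middle} gives
\[
(a_{k-1}-a_k)(a_{k+1}-a_k)=1-a_k^2.
\]
At a smallest term $a_k$ the left side is nonnegative. So $a_k=1$, and one of its neighbours is also $1$. These two variables and the $\Delta_i$ form a cluster, obtained from the initial one by flips and an element $h\in\Gamma_\tau$.

By Lemma~\ref{lem:unit} this is the cluster $\{g(z_k)\}$, and by (F2) its quiver is isomorphic to $T$. The isomorphism must match the double arrows. So the quiver of each $\Delta_i$ is an alternating path that starts with an arrow into the loop. Moving inward from the loop, each arrow specifies which edge of the next triangle is an arc. Thus $\Delta_i$ is the zigzag. Hence $h^{-1}g$ preserves the initial seed and lies in $H$.
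\end{proof}

\section{Affine Cluster Algebras}\label{sec:affine}

\subsection{The cluster modular group}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:wild}]
Let $\chi\ne0$, let $g\in\Gamma$, and put $\nu=\ell g$. By \eqref{eq:orbit}, $\nu$ is fixed by $r$. For $L=\prod n_i$ we have $r^L=\gamma^{L\chi}$, so the sequence $\nu(a_k)$ is periodic. At a largest term, the equation
\[
\rho+\nu(a_k)=\max(\nu(a_{k-1}),\nu(a_{k+1}))
\]
gives $\rho\le 0$. By Lemma~\ref{lem:fixed}, $\rho=0$, $\nu$ vanishes on the tails, and $\nu(a)=\nu(b)\ge0$. Since $\nu$ is primitive, $\nu=\ell$. Theorem~\ref{thm:stab} finishes the proof.
\end{proof}

\subsection{Mutations on the star}\label{sec:star}
We now check that every untwisted affine type has a $\T$ seed. The same computation will give $\delta$.

The \emph{star} is $T$ with $N_\infty$ removed. For a node $k$ of the star, let $y_k$ be the signed number of arrows from $N_\infty$ to $k$. Initially $y_{N_1}=2$, $y_{i_2}=-1$, and the other entries are $0$. Suppose $k$ is a source of the star and $y_k\ge0$. Then mutation at $k$ reverses the arrows of the star at $k$, and makes a move of the numbers game \cite{Moz}:
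\begin{equation}\label{eq:game}
y_k\mapsto-y_k,\qquad y_j\mapsto y_j+|\epsilon_{jk}|\,y_k\quad(j\neq k).
\end{equation}

First mutate at sources $i_j$ with $j\ge3$ until none remain. This terminates, because neighbours must alternate and $i_2$ is never mutated. These flips change neither $y$ nor the length of the arc at any node. In the resulting seed $T^+$ all tails point away from $N_1$. A \emph{round} mutates every node of the star once, from $N_1$ outward. It restores the orientation of the star.

\begin{lemma}\label{lem:round}
Start at $T^+$, and suppose that $y_{N_1}=1$ after each of the rounds $1,\dots,k-1$. Then every mutation in the first $k$ rounds occurs at a node with $y\ge0$. After round $k$:
\begin{enumerate}
\item On tail $i$, the entry is $-1$ at the node whose distance from $N_1$ is congruent to $-k$ modulo $n_i$, and $0$ elsewhere. There is no such node if $n_i\mid k$.
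\item $y_{N_1}=\sum_i w_i-2$ if $k=1$, and $y_{N_1}=\sum_{n_i\nmid k}w_i-1$ if $k\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first round, mutation at $N_1$ turns each $-1$ into $1$. In later rounds it adds $1$ at each $i_2$. By \eqref{eq:game}, this $1$ travels outward until it cancels the $-1$ or leaves the tail. It leaves $-1$ at the last node it passed and zeros before that. It returns $w_i$ to $N_1$, unless it was cancelled at $i_2$. That happens exactly when $n_i\mid k$.
\end{proof}

List each $n_i$ with multiplicity $w_i$. If $\chi>0$, the list has at most two entries or is one of
\[
(p,2,2),\qquad(3,3,2),\qquad(4,3,2),\qquad(5,3,2).
\]
With at most two entries, one round produces the cycle $A_{p,q}$, or the path $C_p^{(1)}$ when there is a tail of weight $2$.

In the four other cases, perform $2$, $3$, $4$ and $6$ rounds respectively. Each smaller round number $k>1$ is divisible by exactly one entry of the list, so Lemma~\ref{lem:round} applies. At the end, $N_\infty$ is attached by a single arrow. In the first case it is attached at distance $p-2$ along the first tail. In the others it is attached to the end of the tail with $n_i=2,3,5$ respectively. These are the diagrams $D_{p+2}^{(1)},E_6^{(1)},E_7^{(1)},E_8^{(1)}$ when all weights are $1$, and $B_{p+1}^{(1)},F_4^{(1)},G_2^{(1)}$ otherwise.

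\section{Doubly Extended Cluster Algebras}\label{sec:double}

Let $\chi=0$, so that $T$ is an orientation of a doubly extended Dynkin diagram. The list of the $n_i$, with multiplicity, is one of
\[
(2,2,2,2),\qquad(3,3,3),\qquad(4,4,2),\qquad(6,3,2).
\]
As in \cite{GK}, number the tails so that $n=n_1$ is largest and $w=w_1$ is smallest among the longest tails. Every $n_i$ divides $n$.

\subsection{Structure of the cluster modular group}
Let $s$ be the path that mutates the sources of the star of $T$ and then its other nodes. Put
\[
\delta=(s^{\,n-1},\mathrm{id}).
\]
To see that $\delta\in\Gamma$, note that $s$ and a round both mutate each node of the star once, always at a source. Mutating the starting seed at a source moves that letter from the front of such a path to the back. So $s^{n-1}$, read in the seed $T^+$, consists of $n-1$ rounds.

Now apply Lemma~\ref{lem:round}. For $1<k<n-1$ exactly one entry of the list divides $k$, and no entry divides $n-1$. So $y_{N_1}=1$ after each of the rounds $1,\dots,n-2$. After round $n-1$ we have $y_{N_1}=2$, and every $-1$ is back at $i_2$. The quiver is restored.

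\begin{remark}
Thus $s^{n-1}$ is the first positive power of $s$ that restores $T$. In \cite{GK} the exponent is written $(\chi'n_1)^{-1}$, where $\chi'$ is the invariant of the affine type of the star. For an untwisted star, $1/\chi'=n(n-1)$, so the exponents agree. In the three cases with $w>1$ the star is twisted, and we read the exponent as $n-1$ there too.
\end{remark}

For $(\xi,\zeta)\in\R^2$, define a tropical point $\nu_{\xi,\zeta}$ by
\[
\nu_{\xi,\zeta}(b)=|\xi|,\qquad \nu_{\xi,\zeta}(a)=|\xi+n\zeta|,\qquad \nu_{\xi,\zeta}(x^i_{j,j+k})=(k-1)\frac{n}{n_i}|\zeta|
\]
on the initial variables. It determines $(\xi,\zeta)$ up to sign, and it is integral exactly when $\xi,\zeta\in\Z$. We have $\ell=\nu_{1,0}$.

\begin{lemma}\label{lem:plane}
The fixed points of $r$ are exactly the $\nu_{\xi,\zeta}$. The group $H$ fixes them, and for integers $\xi,\zeta$,
\[
\nu_{\xi,\zeta}\,\gamma=\nu_{\xi+n\zeta,\,\zeta},\qquad
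\nu_{\xi,\zeta}\,\tau_i=\nu_{\xi+(nw_i/n_i)\zeta,\,\zeta},\qquad
\nu_{\xi,\zeta}\,\delta=\nu_{\xi,\,\zeta-\xi}.
\]
\end{lemma}
\begin{proof}
Equation \eqref{eq:markov} says that the largest of $\nu(a),\nu(b),\rho$ is the sum of the other two. So all three are nonnegative, and every fixed point is some $\nu_{\xi,\zeta}$ with $n|\zeta|=\rho$. These points are clearly fixed by $H$.

\emph{The twists.} For $\zeta>0$, take $\lambda=R^{n\zeta}$, $t=R^\xi$, and the regular polygons $P^i_j=K_i(\lambda^{j/n_i},\lambda^{-j/n_i})$. Choose $K_i$ so that the sides are $1$. As $R\to\infty$,
\[
x^i_{j,j+k}\sim\lambda^{(k-1)/n_i},\qquad c\sim\lambda^2,\qquad a_k\sim t\lambda^k+t^{-1}\lambda^{-k}.
\]
This family realizes $\nu_{\xi,\zeta}$. On it, $\gamma$ and $\tau_i$ have the effect of multiplying $t$ by $\lambda$ and by $\lambda^{w_i/n_i}$. This proves the first two formulas for all real $\xi,\zeta$, using continuity at $\zeta=0$. Since $\chi=0$, they show that $r$ fixes every $\nu_{\xi,\zeta}$.

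\emph{The element $\delta$.} Let $\nu=\nu_{-\beta,\zeta}$ with $0\le\beta\le n\zeta$. In the seed $T^+$ its values $\nu_k$ are nonnegative, and at each node $k$ of the star they satisfy
\begin{equation}\label{eq:harmonic}
\sum_{j\ne N_\infty}|\epsilon_{kj}|\,\nu_j=2\nu_k+\beta y_k.
\end{equation}
Mutation at a source $k$ with $y_k\geq0$ therefore replaces $\nu_k$ by
\[
\max(2\nu_k+\beta y_k,\ \beta y_k)-\nu_k=\nu_k+\beta y_k.
\]
By \eqref{eq:game}, this preserves \eqref{eq:harmonic}.

In the $n-1$ rounds, $N_1$ is mutated with $y=2,1,\dots,1$, so its value rises by $n\beta$. The last node of the first tail is mutated with $y=1$ in the first round and with $y=0$ afterwards, so its value rises by $\beta$. The value at $N_\infty$ does not change. Since $\nu\delta$ is fixed by $r$, these three values identify it as $\nu_{-\beta,\zeta+\beta}$.

This settles the case $\xi=0$. Now fix an integer $\beta>0$. The fixed points of $r$ with $\nu(b)=\beta$ form the line $\{\nu_{-\beta,\zeta}:\zeta\in\R\}$. Since $\delta$ commutes with $r$ and fixes $b$, it acts on this line by a homeomorphism that permutes the integer points. It adds $\beta$ to all large $\zeta$, so it is increasing. An increasing permutation of $\Z$ is a translation, so $\delta$ adds $\beta$ to every integer $\zeta$.
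\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $g\in\Gamma$. By \eqref{eq:orbit} and Lemma~\ref{lem:plane}, $\ell g=\nu_{\xi,\zeta}$ with $\xi,\zeta$ coprime. Multiply $g$ on the right by an element of $\langle\tau_1,\delta\rangle$ so that $|\xi|+|\zeta|$ is as small as possible. If $\xi\zeta\neq0$, minimality under $\tau_1^{\pm1}$ and $\delta^{\pm1}$ gives
\[
2|\xi|\le w|\zeta|\qquad\text{and}\qquad 2|\zeta|\le|\xi|.
\]
This is impossible since $w\le3$. So $\ell g$ is $\ell$ or $\nu_{0,1}$.

If $w=1$, then $\nu_{0,1}\tau_1\delta=\ell$. If $w>1$, then $(\mathbf n;\mathbf w)$ is $(2,2;2,2)$, $(3;3)$ or $(4,2;2,1)$. In each case $\nu_{0,1}$ is divisible by $w$ at every node of weight $1$. The exchange relation at such a node contains the variables of weight $w$ only through their $w$th powers. So this divisibility is preserved by mutation. It fails for $\ell$, and hence $\nu_{0,1}$ is not in the orbit of $\ell$.

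In all cases we can arrange that $\ell g=\ell$. Then $g\in\Gamma_\tau\rtimes H$ by Theorem~\ref{thm:stab}.
\end{proof}

The proof also gives a matrix form of the exact sequence in \cite{GK}. Let $\Gamma_\tau^\circ$ be the torsion subgroup of $\Gamma_\tau$.

\begin{corollary}\label{cor:exact}
The action on $\pm(\xi,\zeta)$ gives an exact sequence
\[
1\to\Gamma_\tau^\circ\rtimes H\to\Gamma\to
\Bigl\langle\begin{pmatrix}1&0\\ w&1\end{pmatrix},\begin{pmatrix}1&-1\\0&1\end{pmatrix}\Bigr\rangle\to1,
\]
where the last group is taken in $\mathrm{PSL}(2,\Z)$. Its two generators are the images of $\tau_1$ and $\delta$.
\end{corollary}
\begin{proof}
The generators of $\Gamma$ act linearly, and $w$ divides $n$ and every $nw_i/n_i$. This gives the image. The kernel fixes $\ell$, so it lies in $\Gamma_\tau\rtimes H$. The group $\Gamma_\tau$ has rank one and infinite cyclic image, so its kernel is $\Gamma_\tau^\circ$.
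\end{proof}

\subsection{Other cases}\label{sec:other}
The remaining types follow by rescaling, in the sense of \cite{Rea}. Suppose two exchange matrices on the same nodes have the same signs and the same products $\epsilon_{jk}\epsilon_{kj}$. Then they are conjugate by a positive diagonal matrix. The same conjugation relates their mutations and their matrices of c-vectors. The latter are unimodular, so if one is a permutation matrix, the other equals it. By (F4), the two quivers have the same trivial pairs $(P,\sigma)$. Moreover, if $\sigma$ preserves both systems of weights, then $(P,\sigma)$ belongs to one cluster modular group exactly when it belongs to the other.

\emph{Langlands duals.} A quiver and its dual are related in this way, and the same permutations preserve their weights. So they have the same group, with the same generators.

\emph{The types $BC_p^{(4)}$ and $BC_2^{(4,2)}$.} Form $T^{BC}_{\mathbf n}$ from $T_{\mathbf n,(2,\dots,2)}$ by giving $N_\infty$ weight $4$ and making the double arrow single. This is a rescaling. Section~\ref{sec:star} shows that $T^{BC}_{(p)}$ has type $BC_p^{(4)}$, where $p=1$ means that there is no tail. Mutating $T^{BC}_{(2,2)}$ at $1_2$ and then $N_\infty$ gives the diagram $BC_2^{(4,2)}$.

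The group of $T^{BC}_{\mathbf n}$ is the index two subgroup of $\Gamma$ in which $\sigma$ fixes $N_1$ and $N_\infty$. It contains $H$, the $\tau_i$ and, when $\chi=0$, the element $\delta$. It does not contain $\gamma$. As in \cite{GK}, put $\Gamma^{BC}_\tau=\langle\tau_i,\gamma^2\rangle$. For $BC_p^{(4)}$ the group is therefore $\Gamma^{BC}_\tau\rtimes H$. For $BC_2^{(4,2)}$, Corollary~\ref{cor:exact} gives $\Gamma=(\Gamma_\tau^\circ\rtimes H)\langle\tau_1,\delta\rangle$. So the group is generated by $\Gamma_\tau^{BC}\rtimes H$ and $\delta$.

\emph{The types $A_1^{(1,1)}$, $BC_1^{(4,1)}$ and $BC_1^{(4,4)}$.} These are oriented triangles $N_\infty\to N_1\to1_2\to N_\infty$ in which $N_1$ and $N_\infty$ have equal weight. There is no tail twist. Every mutation reverses all the arrows, and so does the transposition $(N_1\,N_\infty)$. Hence the group is generated by $H$ and the three pairs $(k,(N_1\,N_\infty))$. These are $\gamma$, $\gamma^{-1}$ and $\gamma\delta$, where $\delta=(N_1\,1_2,\mathrm{id})$.

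This exhausts the affine and doubly extended diagrams and completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Computations Using Polygons}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:shift} for $\tau_i$]
Write $w=w_i$. Each flip in $i_{\rm odd}\,i_{\rm even}$ replaces an arc $x_{jk}$ by $x_{j+1,k+1}$. Afterwards the loop $x=x_{0n}$ lies in a triangle with $p=x_{01}$ and $q=x_{1n}$.

The remaining mutations are at $A=N_1$, $B=N_\infty$ and $X=i_2$. We merge the other loops into one node of weight $1$ with variable $o=c/x^w$. This is harmless. In the part of the exchange matrix that changes, the loop of tail $j$ has the row of $o$ and $w_j$ times its column. Mutation preserves this and creates no arrows between these loops. The relevant arrows are then
\[
B\xrightarrow{2}A\to X\to B,\qquad A\to o\to B,\qquad p\to X\to q\to p.
\]

Take $\omega=(q+p\lambda)/x$ and $x^*=x_{1,n+1}=x\omega\bar\omega$ as in \eqref{eq:omega}. For a Laurent monomial $M$ in $\omega$ and $\lambda$, let $\bar M$ be its image under $\lambda\mapsto\lambda^{-1}$. Put
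\[
\br{M}=\frac{Mu+\bar Mv}{\kappa},\qquad [M]=\frac{M-\bar M}{\kappa}.
\]
Then $b=\br1$ and $a=\br\lambda$, and the shift sends these to $\br{\omega^w}$ and $\br{\omega^w\lambda}$. Expanding gives
\begin{gather}
x\br{\omega M}=q\br{M}+p\br{\lambda M},\qquad x^*\br{M}=q\br{\omega M}+p\br{\omega M/\lambda},\label{eq:lin}\\
\br{L}\br{LMM'}=\br{LM}\br{LM'}+x^wo\,L\bar L\,[M][M'],\label{eq:quad}
\end{gather}
where
\[
[\lambda]=1,\qquad[\omega]=p/x,\qquad[\omega/\lambda]=-q/x,\qquad[\omega^2/\lambda]=(p^2-q^2)/x^2.
\]
For $w=3$, also put $z=\br\omega\br{\omega^2}-p^2qo$.

The table follows the three paths. In each exchange relation, the left side is the old variable times the new one. A negative number of arrows means arrows in the reverse direction.
\[
\small
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|l}
w&\text{node}&\text{exchange relation}&\text{arrows afterwards}\\ \hline
\text{all}&X&x\br\omega=pa+qb&
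B\xrightarrow{2-w}A\to o\to B\to X\to A,\ \ A\to q\to X\to p\to B\\ \hline
1&B&b\br{\omega\lambda}=a\br\omega+po&
X\to A\to B\to p\to A\to q\to X,\ \ X\to B\to o\to X\\
&A&ax^*=p\br\omega+q\br{\omega\lambda}&
X\xrightarrow{2}B\to A\to X,\ \ B\to o\to X,\ \ q\to A\to p\to q\\ \hline
2&B&b\br{\omega^2}=\br\omega^2+p^2o&
X\to B\to p\to X\to A\to q\to X,\ \ B\to o\to X,\ \ A\to o\\
&A&a\br{\omega^2/\lambda}=\br\omega^2+q^2o&
A\to X\to B\to o\to A,\ \ B\to p\to X\to q\to A\\ \hline
3&B&bz=\br\omega^3+p^3oa&
X\to B\to A\to q\to X,\ \ B\to p\xrightarrow{2}X,\ \ B\to o\to X,\ \ A\to o\\
&A&a\br{\omega^3/\lambda}=z+q^3o&
X\to B\to p\xrightarrow{2}X,\ \ B\to q\to A\to B\xrightarrow{2}o\to A,\ \ q\to X\leftarrow o\\
&X&\br\omega\br{\omega^2}=z+p^2qo&
A\to B\to X\xrightarrow{2}p\to B,\ \ X\to q\to A,\ \ X\to o\to B,\ \ o\to A\\
&B&z\br{\omega^3}=\br{\omega^2}^3+p^3o\br{\omega^3/\lambda}&
B\to A\to X\to B\to o\to A,\ \ B\to p\to X\to q\to A\\ \hline
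2,3&X&\br{\omega^{w-1}}x^*=p\br{\omega^w/\lambda}+q\br{\omega^w}&
A\xrightarrow{2}B\to X\to A,\ \ B\to o\to A,\ \ q\to X\to p\to q\\
&A&\br{\omega^w/\lambda}\br{\omega^w\lambda}=\br{\omega^w}^2+(x^*)^wo&
B\xrightarrow{2}A\to X\to B,\ \ A\to o\to B,\ \ q\to X\to p\to q
\end{array}
\]
The arrows come from the mutation rule. Each relation without $z$ is an instance of \eqref{eq:lin} or \eqref{eq:quad}. Of the four relations with $z$, one is its definition. The other three follow from the same identities:
\begin{align*}
bz&=\br\omega\bigl(\br\omega^2+p^2xo\bigr)-p^2qob=\br\omega^3+p^3oa,\\
a\br{\omega^3/\lambda}&=\br\omega\br{\omega^2}+qo(q^2-p^2)=z+q^3o,\\
z\br{\omega^3}&=\br{\omega^2}\bigl(\br{\omega^2}^2+p^2x^*o\bigr)-p^2qo\br{\omega^3}=\br{\omega^2}^3+p^3o\br{\omega^3/\lambda}.
\end{align*}

After the permutation in the definition of $\tau_i$, each path ends with $\br{\omega^w}$, $\br{\omega^w\lambda}$ and $x^*$ at $N_\infty$, $N_1$ and $i_2$. The final arrows are the initial ones with $p$ and $q$ exchanged. They are the arrows of the triangle $1<n<n+1$, since $x_{1n}=q$ and $x_{n,n+1}=p$. This is the shifted seed.
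\end{proof}

\end{document}
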